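\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Dehornoy floor and essential surfaces]{Dehornoy floor and essential surfaces: one step for each saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, Secondary 20F36, 57K20}
\keywords{Braid groups; Dehornoy ordering; essential surface; braid foliation; translation number}

\begin{abstract}
We give a short proof of Ito's theorem that an essential closed surface in a closed braid complement is circular-foliated when its genus is small compared with the Dehornoy floor of the braid. We lift the arcs of the foliation to the universal cover of a page and observe that each saddle advances them by at most one place. The same argument recovers the correspondence between the Nielsen--Thurston type of a braid with large floor and the geometry of its closure.
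\end{abstract}
\maketitle

\section{Introduction}

The Dehornoy ordering \cite{d} attaches to a braid $\beta\in B_n$ a non-negative integer $[\beta]_D$, its \emph{Dehornoy floor}, which compares $\beta$ with the powers of the full twist. Malyutin and Netsvetaev \cite{mn} found that a large floor obstructs moves on the closed braid $\widehat\beta$. Ito \cite{i} then showed that it also restricts the position of essential surfaces. The purpose of this paper is to give a simple proof of his theorem, in the following form.

\begin{thm}\label{thm:main1}
Let $\beta\in B_n$, and let $F$ be an essential closed surface of genus $g$ in the complement of $\widehat\beta$, with a braid foliation. If $F$ meets the braid axis in $V>0$ points, then
\[ [\beta]_D\le 1+\frac{2g-2}{V}. \]
In particular:
\begin{enumerate}
\item If $F$ is tiled, then $[\beta]_D\le g$.
\item If $F$ is mixed-foliated, then $[\beta]_D\le g$.
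\item If $[\beta]_D\ge g+1$, then $F$ is circular-foliated.
\end{enumerate}
\end{thm}

The floor is defined in Section 2, and the three kinds of foliation in Section 3. Theorem 1 of the 2008 version of \cite{i} has the conclusions $[\beta]_D<g+2$ in (1) and $[\beta]_D<2g+1$ in (2), and the hypothesis $[\beta]_D\ge 2g+1$ in (3). All three statements follow from the ones above.

The proof, given in Section 4, runs as follows. The arcs in which $F$ meets a page lift to a periodic row of arcs in the universal cover, with $V$ arcs in each period. The arcs just before a saddle can be made disjoint from those just after it, so no new arc can overtake its old neighbour. Hence each saddle advances the row by at most one place. There are $V+2g-2$ saddles, whereas a full twist advances the row by $V$ places.

Ito's proof decomposes $F$ into tiles, finds a vertex of small valence, and reads off a braid word from the saddles around that vertex. Mixed foliations need a second cell decomposition and a surgery on the foliation. The closest work to ours is that of Ito and Kawamuro \cite[Sections 5 and 7]{ik}, who treat general open books and replace the floor by the fractional Dehn twist coefficient. They bound this coefficient by the numbers of positive and negative saddles around a vertex, and then combine the estimates from the different vertices. The improved bound in Theorem \ref{thm:main1} is in substance theirs, and our contribution is the proof. Its new step is to compare the arc at one vertex with the arc at the \emph{next} vertex along the axis. This removes the need for tiles, valences, signs of saddles and averaging, and it treats all types of saddle at once.

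The other ingredients are known. The action on the universal cover goes back to Nielsen and Thurston (see \cite{sw}). Its translation number, and the relation of that number to the floor, are due to Malyutin \cite{ma}; see also \cite{hkm}. Disjointness across a saddle was used by Bachman and Schleimer \cite{bs} and by Stas \cite{st} to bound translation distances in curve and arc complexes. We prove what we need from these sources.

As an application we obtain the second theorem of \cite{i}.

\begin{thm}\label{thm:main2}
Suppose that $\widehat\beta$ is a knot and $[\beta]_D\ge2$. Then $\widehat\beta$ is a torus knot, a satellite knot or a hyperbolic knot exactly when $\beta$ is periodic, reducible or pseudo-Anosov, respectively. In the satellite case some essential torus is disjoint from the axis, so $\widehat\beta$ is a braided satellite.
\end{thm}

The threshold is $3$ in the 2008 version of \cite{i} and $2$ in the published one. Our proof, in Section 5, applies the estimate of Section 4 to discs and annuli as well as tori. It therefore needs neither Menasco's theorem on exchange moves for torus knots, used in the 2008 version, nor the essential laminations used in \cite{ik}.

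\section{Braid ordering and translation number}

Throughout, $n\ge2$. We write $\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of $B_n$ and $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist, which is central.

\subsection{The Dehornoy floor}

A braid is \emph{$\sigma$-positive} if it is given by a non-empty word in which the generator of lowest index occurs only with positive exponent. Such a word never contains $\sigma_1^{-1}$. Write $\alpha<\beta$ when $\alpha^{-1}\beta$ is $\sigma$-positive. Dehornoy's theorem \cite{d} says that this is a total ordering of $B_n$.

\begin{defn}
The \emph{Dehornoy floor} $[\beta]_D$ is the least integer $m\ge0$ such that $\Delta^{-2m-2}<\beta<\Delta^{2m+2}$.
\end{defn}

\subsection{The action on the universal cover}

Let $P$ be a disc with $n$ holes and let $\partial_0P$ be its outer boundary. We regard $B_n$ as the group of homeomorphisms of $P$ fixing $\partial_0P$ pointwise, up to isotopy relative to $\partial_0P$.

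Give $P$ a hyperbolic metric with geodesic boundary, so that its universal cover $\widetilde P$ is a convex subset of the hyperbolic plane. Choose a boundary line $\ell$ of $\widetilde P$ over $\partial_0P$. Identify $\ell$ with $\mathbb R$ so that the deck transformations preserving $\ell$ are the integer translations.

Let $X$ be the set of all the other boundary lines. Each is joined to $\ell$ by a common perpendicular, and these perpendiculars are pairwise disjoint. We label each line by the foot of its perpendicular. Thus $X\subset\mathbb R$ and $X+1=X$. The closure of $\widetilde P$ in the compactified plane is a disc, and the lines of $X$ occur along its boundary in the order of their labels. The Jordan curve theorem therefore gives:
\begin{itemize}
\item[$(*)$] \emph{If disjoint arcs in $\widetilde P$ run from points $p<q$ of $\ell$ to lines $x,y\in X$ respectively, then $x\le y$.}
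\end{itemize}

A homeomorphism representing a braid has a unique lift that fixes $\ell$ pointwise. This lift permutes $X$, and so $B_n$ acts on $X$. Each braid commutes with $x\mapsto x+1$. Each braid is also increasing, by $(*)$ applied to the images of two perpendiculars. The full twist is a Dehn twist in a collar of $\partial_0P$. Its lift supported in the lifted collars preserves every line of $X$ and shifts $\ell$ by one unit. Hence $\Delta^2$ acts on $X$ as one of the maps $x\mapsto x\pm1$.

As for any increasing bijection commuting with $x\mapsto x+1$, Poincar\'e's \emph{translation number}
\[ \tau(\beta)=\lim_{N\to\infty}\frac{\beta^N(x)}{N} \]
exists, is independent of $x\in X$, and satisfies $\tau(\beta^{-1})=-\tau(\beta)$. If $\beta^q(x)\le x+p$ for some $x\in X$ and some integers $p$ and $q>0$, then iteration gives $\tau(\beta)\le p/q$. The same holds with both inequalities reversed. We shall only use $|\tau(\beta)|$, which does not depend on the direction of $\ell$.

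\subsection{Estimating the floor}

The following lemma is known \cite{ma}. Its proof is the usual way of seeing $\sigma$-positivity on an arc, as in \cite{fgrrw,sw}.

\begin{lem}\label{lem:floor}
$[\beta]_D\le|\tau(\beta)|$.
\end{lem}

\begin{proof}
Take an arc from $\partial_0P$ to the first hole that misses the supports of $\sigma_2,\dots,\sigma_{n-1}$. A lift starting on $\ell$ ends on a line $e\in X$, which these generators fix. Direct $\ell$ so that $\sigma_1(e)\ge e$. Since braids are increasing, $w(e)\ge e$ for every word $w$ without $\sigma_1^{-1}$. Taking $w=\Delta^2$ shows that $\Delta^2$ acts as $x\mapsto x+1$.

Let $m=[\beta]_D\ge1$. Then $\beta\ge\Delta^{2m}$ or $\beta\le\Delta^{-2m}$. So for some $\epsilon=\pm1$ the braid $\Delta^{-2m}\beta^{\epsilon}$ is trivial or $\sigma$-positive, and is given by a word without $\sigma_1^{-1}$. Therefore $\beta^\epsilon(e)\ge e+m$, and $|\tau(\beta)|\ge m$.
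\end{proof}

\section{Braid foliation}

We recall the terms in Theorem \ref{thm:main1}; see \cite{bf,i}. Let $A$ be the axis of $\widehat\beta$. The complement of $A$ is fibred by discs, called \emph{pages}. They induce a singular foliation on a closed connected surface $F\subset S^3\setminus\widehat\beta$. Its non-singular leaves are \emph{b-arcs}, with both ends on $A$, and \emph{c-circles}. A \emph{braid foliation} satisfies the following conditions, which are among the standing assumptions of \cite{i}.
\begin{enumerate}
\item $F$ meets $A$ transversely in finitely many points, the \emph{vertices}, and is foliated radially near each.
\item $F$ is tangent to the pages at finitely many points. These are saddles and lie in distinct pages.
\item Every b-arc has points of $\widehat\beta$ on both sides in its page.
\end{enumerate}
The surface is \emph{tiled} if all non-singular leaves are b-arcs, \emph{circular-foliated} if all are c-circles, and \emph{mixed-foliated} otherwise.

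Removing a thin open neighbourhood of $A\cup\widehat\beta$ from $S^3$ leaves the mapping torus
\[ M=P\times[0,1]\,/\,(p,1)\sim(\varphi(p),0), \]
whose fibres we still call pages. Here $\varphi$ represents $\beta$ or $\beta^{-1}$, depending on conventions, and the circles $\{p\}\times S^1$ with $p\in\partial_0P$ are meridians of $A$. Conditions (1)--(3) say that $F\cap M$ is admissible in the following sense.

\begin{defn}
A compact orientable surface $S$ properly embedded in $M$ is \emph{admissible} if:
\begin{enumerate}
\item $\partial S$ is transverse to the pages, and $S$ meets $\partial_0P\times S^1$ in circles of the form $\{p\}\times S^1$;
\item $S$ has finitely many tangencies with the pages, all saddles and in distinct pages;
\item in each page transverse to $S$, every arc of $S$ with both ends on $\partial_0P$ has holes on both sides.
\end{enumerate}
\end{defn}

\section{Proof of Theorem \ref{thm:main1}}

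\begin{prop}\label{prop:key}
If an admissible surface $S$ has $s$ saddles and meets $\partial_0P\times S^1$ in $V>0$ circles, then $|\tau(\beta)|\le s/V$.
\end{prop}

\begin{proof}
Put $C_t=\{p\in P:(p,t)\in S\}$, and call $t$ \emph{regular} if its page contains no saddle. Moving a saddle slightly if necessary, we assume that $0$ and $1$ are regular. The $V$ points of $C_t\cap\partial_0P$ do not depend on $t$. List their lifts to $\ell$ as
\[ \cdots<v_{-1}<v_0<v_1<\cdots,\qquad v_{i+V}=v_i+1. \]

For regular $t$, lift an arc of $C_t$ so that it starts at $v_i$, and let $x_i(t)$ be the boundary line on which the lift ends. This line is not $\ell$. Otherwise the arc, closed up along $\partial_0P$, would be a simple loop homologous to a multiple of $\partial_0P$. It would then enclose none or all of the holes, contrary to (3). Thus $x_i(t)\in X$. It is constant on each interval of regular values, and $x_{i+V}(t)=x_i(t)+1$.

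Let $t'$ and $t''$ be regular values on opposite sides of a single saddle level $t$, in either order. We claim that
\begin{equation}\label{eq:step}
x_i(t')\le x_{i+1}(t'')\qquad\text{for all }i.
\end{equation}
The slice $C_t$ is a $1$-manifold except for one crossing, and $C_{t'}$ and $C_{t''}$ are isotopic to its two smoothings. Since $S$ is two-sided, $C_t$ has a positive and a negative side in $P$, and the four corners at the crossing are alternately positive and negative. So pushing all of $C_t$ to its positive side gives one smoothing, and pushing it to its negative side gives the other. These two push-offs are disjoint, and their endpoints are close to those of $C_t$. Lift the push-off corresponding to $t'$ starting near $v_i$, and the one corresponding to $t''$ starting near $v_{i+1}$. The lifted arcs are disjoint and end on $x_i(t')$ and $x_{i+1}(t'')$. Now \eqref{eq:step} follows from $(*)$.

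Applying \eqref{eq:step} at all $s$ saddles, once in each direction, gives
\[ x_i(0)\le x_{i+s}(1)\qquad\text{and}\qquad x_i(1)\le x_{i+s}(0). \]
Write $x_i=x_i(1)$. Since $C_0=\varphi(C_1)$ and the lift of $\varphi$ fixes $v_i$, we have $x_i(0)=\varphi(x_i)$. The two inequalities become $\varphi^{\pm1}(x_i)\le x_{i+s}$. Iterating $V$ times,
\[ \varphi^{\pm V}(x_0)\le x_{sV}=x_0+s. \]
Hence $|\tau(\beta)|\le s/V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Vertices have index $1$ and saddles have index $-1$, so the Poincar\'e--Hopf formula gives $V-s=2-2g$. By Lemma \ref{lem:floor} and Proposition \ref{prop:key},
\[ [\beta]_D\le|\tau(\beta)|\le\frac sV=1+\frac{2g-2}{V}. \]
A tiled or mixed-foliated surface contains a b-arc, so $V\ge2$. The right-hand side is then at most $g$ if $g\ge1$, and less than $1$ if $g=0$. In both cases the integer $[\beta]_D$ is at most $g$. This proves (1) and (2), and (3) is their contrapositive.
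\end{proof}

\section{Nielsen--Thurston type and the geometry of the closure}

\subsection{Classical facts}

For the application we quote the following results.
\begin{enumerate}
\item[(a)] Every braid is periodic, reducible or pseudo-Anosov (Nielsen--Thurston). In the last case $M$ is hyperbolic \cite{t3}, so it contains no incompressible torus or annulus that is not boundary-parallel.
\item[(b)] A periodic braid is conjugate to a power of $\delta=\sigma_1\cdots\sigma_{n-1}$ or of $\delta\sigma_1$. This is a form of the Ker\'ekj\'art\'o--Eilenberg theorem; see \cite{ck}.
\item[(c)] A non-trivial knot is exactly one of a torus knot, a satellite knot and a hyperbolic knot \cite{t1}.
\item[(d)] In a compact orientable $3$-manifold fibred over the circle, a connected orientable incompressible surface with non-empty boundary transverse to the fibres is isotopic to one whose boundary is still transverse and whose tangencies with the fibres are all saddles \cite[Theorem 4]{t2}.
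\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main2}}

\begin{lem}\label{lem:off}
Suppose that $K=\widehat\beta$ is a knot and $|\tau(\beta)|>1$. Let $F$ be a disc, an incompressible annulus or an incompressible torus in the exterior $E$ of $K$, whose boundary curves, if any, are essential and non-meridional in $\partial E$. Then $F$ can be isotoped off $A$. In particular, $K$ is non-trivial.
\end{lem}

\begin{proof}
Isotope $F$ to meet $A$ transversely in the least possible number $V$ of points, and suppose that $V>0$. The surface $S=F\cap M$ is incompressible in $M$. Indeed, the boundary of a compressing disc would bound a disc in $F$ meeting $A$. As $E$ is irreducible, exchanging the two discs would be an isotopy lowering $V$.

No curve of $\partial S$ has the slope of the pages. By (d) we may therefore assume that $\partial S$ is transverse to the pages and that all tangencies are saddles, in distinct pages. A page-preserving isotopy straightens the boundary circles on $\partial_0P\times S^1$.

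Suppose that an arc of $S$ with both ends on $\partial_0P$ cuts off a disc without holes from a regular page. Take an outermost such disc. It contains no circle of $S$: an innermost one would bound a disc in $S$, and the Poincar\'e--Hopf formula would give a tangency of positive index there. So we can push $F$ across this disc and lower $V$ by two, a contradiction.

Thus $S$ is admissible. It has $-\chi(S)=V-\chi(F)\le V$ saddles, and Proposition \ref{prop:key} gives $|\tau(\beta)|\le1$, contrary to the hypothesis. Hence $V=0$.

Finally, no disc spanning $K$ can miss $A$, because $K$ and $A$ have linking number $n$. So $K$ is non-trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Lemma \ref{lem:floor} gives $|\tau(\beta)|\ge2$, so Lemma \ref{lem:off} applies and $K=\widehat\beta$ is non-trivial. By (a) and (c) it suffices to prove that each type of braid gives the corresponding type of knot.

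\emph{Periodic braids.} The permutation of $\delta\sigma_1$ has a fixed point, so no power of $\delta\sigma_1$ closes to a knot. By (b), $\beta$ is conjugate to a power of $\delta$, and $K$ is a torus knot.

\emph{Pseudo-Anosov braids.} If $K$ is not hyperbolic, then $E$ contains an essential torus, or $K$ is a $(p,q)$-torus knot and $E$ contains an essential annulus of slope $pq$. By Lemma \ref{lem:off} this surface can be moved into $M$, where it remains incompressible. It is not boundary-parallel in $M$, since it would then be boundary-parallel or compressible in $E$. This contradicts (a).

\emph{Reducible braids.} Choose $\varphi$ to preserve a reducing system, and take the orbit of one of its circles. Since $\varphi$ permutes the holes transitively, this orbit bounds $r\ge2$ disjoint discs, each containing $n/r\ge2$ holes. The discs sweep out a solid torus $W$ disjoint from $A$, in which $K$ has winding number $n/r$. The core of $W$ is the closure of an $r$-braid $\beta_0$, whose monodromy is the restriction of $\varphi$ to the complement $P_0\subset P$ of the discs.

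The universal cover of $P_0$ is the component of the preimage of $P_0$ in $\widetilde P$ that contains $\ell$. Consider the lifts of $\partial_0P$, other than $\ell$, in this component. They belong both to $X$ and to the corresponding set for $P_0$. The two sets induce on them the same action of $\varphi$, the same unit translation and, by $(*)$, the same order. Therefore $|\tau(\beta_0)|=|\tau(\beta)|>1$, and the core of $W$ is knotted by Lemma \ref{lem:off}. Since $n/r\ge2$, the torus $\partial W$ is essential in $E$. So $K$ is a satellite knot with an essential torus disjoint from $A$.
\end{proof}

\end{document}
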